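\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\h}{{\mathfrak h}}
\DeclareMathOperator\tr{Tr}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{Twisted commutators and the Dirac spectrum\\ of the fuzzy torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barrett and Gaunt constructed finite real spectral triples for the fuzzy torus, for each integral metric and each spin structure, and expressed the Dirac eigenvalues in terms of quantum integers. A short proof of their theorem is given. The commutators and anticommutators in the Dirac operator are combined into twisted commutators, which reduce it to $4\times4$ blocks without any calculation of its square. Each block is the momentum-space Dirac operator of the commutative torus, with quantum numbers as its coefficients.
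\end{abstract}

\section{Introduction}
Matrix algebras carry geometries that resemble spin manifolds. Such a geometry is specified by a real spectral triple \cite{Connes95} whose Hilbert space has finite dimension \cite{Barrett}, and the first test of the resemblance is to compare Dirac eigenvalues. For the flat torus this was done by Barrett and Gaunt \cite{BG}. Their operator is a sum of eight commutator and anticommutator terms, yet its eigenvalues are given by a very simple formula. The purpose of this paper is to give an equally simple derivation.

\paragraph{The torus}
Integers $a,b,c,d$ with $ad-bc\neq0$ determine the flat metric
\begin{equation}
(a\,\dd\theta+b\,\dd\phi)^2+(c\,\dd\theta+d\,\dd\phi)^2
\end{equation}
on $\R^2/(2\pi\Z)^2$, called an integral metric. A spin structure $\sigma\in\Z_2\times\Z_2$ selects the plane waves $e^{i(k\theta+l\phi)}$ with $2(k,l)=\sigma \pmod 2$ \cite{Friedrich}. In a parallel frame, the Dirac operator acts on the spinor coefficient of such a wave by
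\begin{equation}\label{eq:commutative}
\frac{i}{ad-bc}\Bigl((al-bk)\,\gamma^2+(dk-cl)\,\gamma^4\Bigr).
\end{equation}
Here the spinors are taken to have four components and the gamma matrices are numbered as in \cite{BG}.

\paragraph{The results}
The main theorem of \cite{BG} says that their construction is a real spectral triple, that its eigenvalues are those of \eqref{eq:commutative} with each of the three coefficients replaced by a quantum number, and that a four-fold covering provides all four spin structures. These statements are proved here in full, with multiplicities. No result of \cite{BG} is assumed.

The original argument goes through the square of the Dirac operator $D$. The operator is split into two parts, which are shown to anticommute by comparing the coefficients of products of gamma matrices. Then $D^2$ is obtained by a long calculation and evaluated on suitable vectors, after which the eigenvectors of $D$ require a further $4\times4$ system to be solved.

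The proof below works with $D$ itself and has two steps. First, an identity between fractions merges the eight terms into two twisted commutators and their adjoints. Second, these twisted commutators permute four explicit vectors, up to scalars that can be read off at once. The conclusion is slightly stronger than the eigenvalue formula, since $D$ is identified with the quantum-number version of the matrix \eqref{eq:commutative}. The same two steps give the spectrum on any fuzzy torus, so the different metrics and spin structures need no separate arguments.

The operator and the covering construction are due to Barrett and Gaunt. So are the four-dimensional subspaces in the clock and shift case, which appear in \cite{BG} as spaces of eigenvectors of $D^2$. The axioms are checked by the usual splitting of a finite Dirac operator into left and right parts \cite{Barrett}. Writing a Dirac operator with fermionic raising and lowering operators is also standard; Latr\'emoli\`ere \cite{Lat} uses this form for a finite-difference operator on fuzzy tori, which defines a twisted spectral triple. Twisted commutators much like those below occur in Connes' calculation of the Hochschild cohomology of the non-commutative torus \cite{Connes85}. The contribution here is to recognise this structure in the operator of \cite{BG} and to use it to find the spectrum.

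In other related work, Schreivogl and Steinacker \cite{SS} calculated the spectra of the scalar Laplacian and of a Dirac operator containing only commutators. You and Lin \cite{YL} check the axioms for a two-parameter variant of the operator of \cite{BG} and study its spectral distance.

\paragraph{Summary}
Section \ref{sec:fuzzy} sets up the fuzzy tori and their plane waves. Section \ref{sec:dirac} defines the spectral triple and checks the axioms. The two steps of the argument are in Sections \ref{sec:twisted} and \ref{sec:blocks}, and the theorem follows in Section \ref{sec:integral}.

\section{The fuzzy torus}\label{sec:fuzzy}
The definitions and examples in this section follow \cite{BG}.

\begin{definition}
A \emph{fuzzy torus} consists of a finite-dimensional Hilbert space $\h$, unitary operators $U,V$ on $\h$ with $UV=qVU$ for some $q\in\C$, and an antiunitary involution $J$ of $\h$. It is required that $JfJ$ commutes with $g$ for all $f,g$ in the $*$-algebra $\mathcal A$ generated by $U$ and $V$.
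\end{definition}

Putting $\psi f=Jf^*J\psi$ makes $\h$ an $\mathcal A$-bimodule. On either side, the adjoint of multiplication by $f$ is multiplication by $f^*$.

Once a root $q^{1/4}$ is fixed, all powers of $q$ are understood as powers of this root. The quantum number of $x\in\frac12\Z$ is
\begin{equation}
[x]_q=\frac{q^{x/2}-q^{-x/2}}{q^{1/2}-q^{-1/2}}.
\end{equation}
Its square depends only on $q^{1/2}$, and $[x]_q\to x$ as $q^{1/4}\to1$.

\paragraph{Plane waves}
Let $\q$ be a primitive $N$-th root of unity. The clock and shift matrices act on the basis $(e_r)_{r\in\Z_N}$ of $\C^N$ by $Ce_r=\q^re_r$ and $Se_r=e_{r+1}$, so that $CS=\q SC$ and $C^N=S^N=1$. The trace of $C^mS^n$ vanishes unless $N$ divides both $m$ and $n$. Hence the matrices $N^{-1/2}C^mS^n$, with $m,n$ taken modulo $N$, form an orthonormal basis of $M_N(\C)$ for the inner product $\tr(\psi^*\psi')$. In both of the following examples $\mathcal A$ acts by matrix multiplication and $J\psi=\psi^*$.

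\begin{example}\label{ex:basic}
Take $\h=M_N(\C)$, $U=C$, $V=S$ and $q=\q$. Put
\[
\psi^{(m,n)}=N^{-1/2}C^mS^n,\qquad M=N,\qquad \tau=(0,0).
\]
\end{example}

\begin{example}\label{ex:cover}
Let $N=4N'$ and take $U=C^2$, $V=S^2$, $q=\q^4$, $q^{1/2}=\q^2$. For $\tau\in\{0,1\}^2$, let $\h=\h_\tau$ be spanned by the matrices
\[
\psi^{(m,n)}=N^{-1/2}C^{2m}S^{2n},\qquad 2(m,n)=\tau\pmod 2,
\]
and put $M=N/2$. This space is preserved by $J$ and by multiplication by $U$ and $V$ on either side. It contains invertible matrices, so the algebra generated by $C^2$ and $S^2$ acts faithfully.

Conjugation by $V^{N'}$ and by $U^{N'}$ acts on $\h_\tau$ as $(-1)^{\tau_1}$ and $(-1)^{\tau_2}$ respectively. Thus $M_N(\C)=\bigoplus_\tau\h_\tau$ is the decomposition under the deck group $\Z_2\times\Z_2$ of the four-fold covering in \cite{BG}.
\end{example}

Only two properties of these examples are needed. The plane waves $\psi^{(m,n)}$, with $(m,n)\in\Z^2+\tau/2$ taken modulo $M$, are an orthonormal basis of $\h$, and the relation $CS=\q SC$ gives
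\begin{equation}\label{eq:waves}
U\psi^{(m,n)}U^*=q^{n}\,\psi^{(m,n)},\qquad V\psi^{(m,n)}V^*=q^{-m}\,\psi^{(m,n)}.
\end{equation}

\section{The Dirac operator}\label{sec:dirac}
Fix anti-Hermitian $4\times4$ matrices $\gamma^1,\dots,\gamma^4$ that anticommute and square to $-1$, and put $\gamma=\gamma^1\gamma^2\gamma^3\gamma^4$. Fix also the usual real structure $j$ of $\C^4$, an antiunitary map that commutes with these matrices and has $j^2=-1$. For an increasing list of indices $I$, the corresponding product of gamma matrices is written $\gamma^I$.

\begin{definition}[Barrett and Gaunt]\label{def:dirac}
Given a fuzzy torus, let $X,Y\in\mathcal A$ satisfy $XY=QYX$ with $|Q|=1$ and $Q\ne1$, and let $t$ be a fourth root of $Q$. On $\mathcal H=\C^4\otimes\h$, with $\mathcal A$ acting on the left of the second factor, define $\Gamma=\gamma\otimes1$, $\mathcal J=j\otimes J$ and
\begin{equation}\label{eq:D}
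D=\frac1{t-t^{-1}}\sum_{|I|=1}\gamma^I\otimes[K_I,\,\cdot\,]
+\frac1{t+t^{-1}}\sum_{|I|=3}\gamma^I\otimes\{K_I,\,\cdot\,\},
\end{equation}
where
\begin{equation}\label{eq:K}
\begin{aligned}
K_1&=K_{234}=-\tfrac14(X+X^*),\qquad & K_2&=-K_{134}=\tfrac i4(X-X^*),\\
K_3&=-K_{124}=\tfrac14(Y+Y^*), & K_4&=K_{123}=-\tfrac i4(Y-Y^*).
\end{aligned}
\end{equation}
\end{definition}

The number $t-t^{-1}$ is imaginary and $t+t^{-1}$ is real. It follows that the eight coefficient matrices $\gamma^I/(t\mp t^{-1})$ in \eqref{eq:D} are Hermitian.

\begin{lemma}\label{lem:axioms}
These data form a finite real spectral triple of KO-dimension $4$. That is, $\mathcal A$ acts faithfully, $\Gamma$ is a Hermitian involution commuting with $\mathcal A$, $\mathcal J$ is antiunitary, $D$ is Hermitian, and for all $f,g\in\mathcal A$
\begin{gather*}
\mathcal J^2=-1,\qquad \mathcal J\Gamma=\Gamma\mathcal J,\qquad [f,\mathcal Jg\mathcal J^{-1}]=0,\\
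D\Gamma=-\Gamma D,\qquad D\mathcal J=\mathcal JD,\qquad [[D,f],\mathcal Jg\mathcal J^{-1}]=0.
\end{gather*}
\end{lemma}

\begin{proof}
The conditions not involving $D$ are immediate from the properties of $\gamma$, $j$ and $J$. Let $L$ be the part of \eqref{eq:D} in which the $K_I$ multiply on the left. It is Hermitian, anticommutes with $\Gamma$ and commutes with the right action. Conjugation by $\mathcal J$ fixes $\gamma^I$, moves the Hermitian element $K_I$ to the right, changes the sign of $t-t^{-1}$ and fixes $t+t^{-1}$. Therefore $D=L+\mathcal JL\mathcal J^{-1}$. This operator is Hermitian, anticommutes with $\Gamma$ and commutes with $\mathcal J$. Its second term commutes with the left action, so $[D,f]=[L,f]$, which commutes with the right action.
\end{proof}

\subsection{Twisted commutators}\label{sec:twisted}
The commuting Hermitian involutions $s_X=-i\gamma^1\gamma^2$ and $s_Y=-i\gamma^3\gamma^4$ split $\C^4$ into joint eigenspaces $\Sigma_{\epsilon,\eta}$, where $s_X=\epsilon=\pm1$ and $s_Y=\eta=\pm1$. Define
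\begin{equation}
\begin{aligned}
\gamma_X&=\tfrac12(\gamma^1-i\gamma^2)=\tfrac12\gamma^1(1-s_X),\\
\gamma_Y&=\tfrac12(\gamma^3-i\gamma^4)=\tfrac12\gamma^3(1-s_Y).
\end{aligned}
\end{equation}
Since $\gamma^1$ anticommutes with $s_X$ and commutes with $s_Y$, the matrix $\gamma_X$ maps $\Sigma_{-,\eta}$ to $\Sigma_{+,\eta}$ and vanishes on $\Sigma_{+,\eta}$. In the same way $\gamma_Y$ maps $\Sigma_{\epsilon,-}$ to $\Sigma_{\epsilon,+}$ and vanishes on $\Sigma_{\epsilon,+}$.

\begin{lemma}\label{lem:twisted}
The Dirac operator is $D=B+B^*$, where for $v\in\Sigma_{\epsilon,\eta}$ and $\xi\in\h$
\begin{equation}\label{eq:B}
B(v\otimes\xi)=\gamma_Xv\otimes\frac{t^{\eta}\,\xi X-t^{-\eta}X\xi}{t^2-t^{-2}}
+\gamma_Yv\otimes\frac{t^{\epsilon}\,Y\xi-t^{-\epsilon}\,\xi Y}{t^2-t^{-2}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the sum of the terms of \eqref{eq:D} containing $X$ or $Y$ without a star. The $K_I$ and the coefficient matrices are Hermitian, so the starred terms add up to $B^*$. Using
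\[
\gamma^{234}+i\gamma^{134}=-2\gamma_Xs_Y,\qquad \gamma^{124}+i\gamma^{123}=-2\gamma_Ys_X,
\]
the values \eqref{eq:K} give
\begin{align*}
B(v\otimes\xi)={}&-\gamma_Xv\otimes\frac12\left(\frac{[X,\xi]}{t-t^{-1}}-\eta\,\frac{\{X,\xi\}}{t+t^{-1}}\right)\\
&+\gamma_Yv\otimes\frac12\left(\frac{[Y,\xi]}{t-t^{-1}}+\epsilon\,\frac{\{Y,\xi\}}{t+t^{-1}}\right).
\end{align*}
Now put each bracket over a common denominator:
\begin{equation}
\frac12\left(\frac{[f,\xi]}{t-t^{-1}}\pm\frac{\{f,\xi\}}{t+t^{-1}}\right)
=\frac{t^{\pm1}f\xi-t^{\mp1}\xi f}{t^2-t^{-2}}.\qedhere
\end{equation}
\end{proof}

\subsection{Invariant subspaces}\label{sec:blocks}
From now on $X$ and $Y$ are unitary. Conjugation by $X$ and conjugation by $Y$ are commuting unitary operators on $\h$, because $XY$ and $YX$ differ by a phase. So $\h$ has an orthonormal basis of joint eigenvectors. For each $\psi$ in such a basis, choose numbers $\lambda,\mu$ of modulus one with
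\begin{equation}\label{eq:eigen}
t^2\,X\psi X^*=\lambda^2\psi,\qquad t^2\,Y^*\psi Y=\mu^2\psi,
\end{equation}
and define the real numbers
\begin{equation}\label{eq:xy}
x=\frac{\lambda-\lambda^{-1}}{t^2-t^{-2}},\qquad y=\frac{\mu-\mu^{-1}}{t^2-t^{-2}}.
\end{equation}

\begin{lemma}\label{lem:blocks}
The space $\mathcal H$ is an orthogonal sum of copies of $\C^4$, one for each basis vector $\psi$, on which $D$ acts as the matrix
\begin{equation}\label{eq:block}
i\,(x\gamma^2+y\gamma^4).
\end{equation}
The eigenvalues of this matrix are $\pm\sqrt{x^2+y^2}$, each occurring twice.
\end{lemma}

\begin{proof}
Associate to $\psi$ the four vectors
\begin{equation}\label{eq:four}
\begin{aligned}
\psi_{-,-}&=\psi,\\
\psi_{+,-}&=t\lambda^{-1}X\psi=t^{-1}\lambda\,\psi X,\\
\psi_{-,+}&=t\mu^{-1}\psi Y=t^{-1}\mu\,Y\psi,\\
\psi_{+,+}&=(\lambda\mu)^{-1}X\psi Y=\lambda\mu\,Y\psi X.
\end{aligned}
\end{equation}
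The two expressions in the second line agree by \eqref{eq:eigen}, as do those in the third. For the last line, $XY=t^4YX$ gives
\[
X\psi Y=t^{-2}\mu^2\,XY\psi=t^2\mu^2\,YX\psi=\lambda^2\mu^2\,Y\psi X.
\]
Define $\Psi\colon\C^4\to\mathcal H$ by $\Psi v=v\otimes\psi_{\epsilon,\eta}$ for $v\in\Sigma_{\epsilon,\eta}$. For fixed $\epsilon$ and $\eta$, the vectors $\psi_{\epsilon,\eta}$ are obtained from the basis by one unitary operator followed by phase factors, so they too are an orthonormal basis of $\h$. Hence the maps $\Psi$ are isometries and $\mathcal H$ is the orthogonal sum of their images.

Reading from \eqref{eq:four}, with the appropriate one of the two expressions each time,
\begin{align*}
t^{\eta}\,\psi_{-,\eta}X&=\lambda^{-1}\psi_{+,\eta}, & t^{-\eta}X\psi_{-,\eta}&=\lambda\,\psi_{+,\eta},\\
t^{\epsilon}\,Y\psi_{\epsilon,-}&=\mu^{-1}\psi_{\epsilon,+}, & t^{-\epsilon}\,\psi_{\epsilon,-}Y&=\mu\,\psi_{\epsilon,+}.
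\end{align*}
These are exactly the products that occur in \eqref{eq:B}, since $\gamma_Xv=0$ unless $\epsilon=-1$ and $\gamma_Yv=0$ unless $\eta=-1$. Thus
\begin{equation}
B\Psi=-\Psi\,(x\gamma_X+y\gamma_Y).
\end{equation}
So $B$ is block diagonal, and the blocks of $D=B+B^*$ are found by adding the adjoint of each block. As $\gamma_X+\gamma_X^*=-i\gamma^2$ and $\gamma_Y+\gamma_Y^*=-i\gamma^4$, the result is \eqref{eq:block}. This matrix is Hermitian and traceless with square $x^2+y^2$, which determines its eigenvalues.
\end{proof}

\subsection{Integral metrics and spin structures}\label{sec:integral}
The integral metric with parameters $a,b,c,d$ is represented by
\begin{equation}\label{eq:XY}
X=q^{-ab/2}U^aV^b,\qquad Y=q^{-cd/2}U^cV^d,\qquad t^2=q^{(ad-bc)/2}.
\end{equation}
Then $XY=QYX$ with $Q=q^{ad-bc}=t^4$. It is assumed that $Q\ne1$, since otherwise $D$ is not defined. The main theorem of \cite{BG} can now be stated, together with the form of the blocks.

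\begin{theorem}
For the fuzzy torus of Example \ref{ex:basic} or Example \ref{ex:cover}, Definition \ref{def:dirac} with the data \eqref{eq:XY} gives a finite real spectral triple of KO-dimension $4$. Put
\begin{equation}\label{eq:sigma}
\sigma=(a+c,\;b+d)+\tau\pmod 2.
\end{equation}
Then $\mathcal H$ is an orthogonal sum of copies of $\C^4$, labelled by the pairs $(k,l)$ with $2(k,l)=\sigma\pmod2$ and $0\le k,l<M$, on which $D$ acts as
\begin{equation}\label{eq:quantum}
\frac{i}{[ad-bc]_q}\Bigl([al-bk]_q\,\gamma^2+[dk-cl]_q\,\gamma^4\Bigr).
\end{equation}
The spectrum of $D$ therefore consists of the numbers
\begin{equation}\label{eq:spectrum}
\pm\sqrt{\frac{[al-bk]_q^2+[dk-cl]_q^2}{[ad-bc]_q^2}},
\end{equation}
with each sign occurring twice for each label. In Example \ref{ex:cover}, the four spaces $\h_\tau$ give the four spin structures $\sigma$.
\end{theorem}

\begin{proof}
The first statement is Lemma \ref{lem:axioms}. For each label $(k,l)$ take $\psi=\psi^{(m,n)}$ with
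\[
(m,n)=(k,l)-\tfrac12(a+c,\;b+d).
\]
By \eqref{eq:sigma}, this runs once through the orthonormal basis of plane waves. Equation \eqref{eq:waves} gives
\begin{align*}
t^2\,X\psi X^*&=q^{(ad-bc)/2+an-bm}\,\psi=q^{al-bk}\,\psi,\\
t^2\,Y^*\psi Y&=q^{(ad-bc)/2+dm-cn}\,\psi=q^{dk-cl}\,\psi.
\end{align*}
So Lemma \ref{lem:blocks} applies with $\lambda=q^{(al-bk)/2}$ and $\mu=q^{(dk-cl)/2}$, for which \eqref{eq:xy} reads
\[
x=\frac{[al-bk]_q}{[ad-bc]_q},\qquad y=\frac{[dk-cl]_q}{[ad-bc]_q}.
\]
This proves \eqref{eq:quantum} and \eqref{eq:spectrum}. The last statement holds because \eqref{eq:sigma} is a bijection between the values of $\tau$ and of $\sigma$.
\end{proof}

For a fixed label, \eqref{eq:quantum} tends to the commutative matrix \eqref{eq:commutative} as $q^{1/4}\to1$. The shift $(a+c,b+d)$ modulo $2$ is the canonical spin structure of \cite{BG}. In the proof it comes from the factor $t^2$ in \eqref{eq:eigen}.

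\begin{example}
For the square torus, $a=d=1$ and $b=c=0$, the eigenvalues are $\pm\sqrt{[k]_q^2+[l]_q^2}$. In Example \ref{ex:basic} both $k$ and $l$ lie in $\Z+\frac12$, so $\sigma=(1,1)$. In Example \ref{ex:cover} one has $\sigma=(1,1)+\tau$. There the eigenvalues have period $N'$ in $k$ and $l$ while $M=2N'$, which accounts for the four-fold repetition observed in \cite{BG}.
\end{example}

The relation to the Laplacian and the equivariance under translations, both found in \cite{BG}, can also be read from the blocks. Write $\Psi_{k,l}$ for the isometry with label $(k,l)$.

\paragraph{The Laplace operator}
The scalar Laplacian is
\[
\Delta=-\frac{[X,[X^*,\,\cdot\,]]+[Y,[Y^*,\,\cdot\,]]}{(t^2-t^{-2})^2}.
\]
Since $[X,[X^*,\xi]]=2\xi-X\xi X^*-X^*\xi X$, and likewise for $Y$, equation \eqref{eq:waves} shows that the eigenvalue of $\Delta$ on $\psi^{(k,l)}$ is the expression under the square root in \eqref{eq:spectrum}. When $a+c$ and $b+d$ are even, the plane waves and the blocks have the same labels. In that case $\Psi_{k,l}v\mapsto v\otimes\psi^{(k,l)}$ is a unitary operator carrying $D^2$ to $1\otimes\Delta$.

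\paragraph{Translations}
In the block $(k,l)$, the vector $\psi_{\epsilon,\eta}$ is a multiple of the plane wave with
\[
(m,n)=(k,l)+\tfrac\epsilon2(a,b)+\tfrac\eta2(c,d).
\]
For integers $r$ and $s$, conjugation by $V^{-r}U^s$ multiplies this wave by $q^{rm+sn}$. Combine this conjugation with the spin rotation that acts on $\Sigma_{\epsilon,\eta}$ as $q^{-(\epsilon(ra+sb)+\eta(rc+sd))/2}$. The resulting translation operator is the scalar $q^{rk+sl}$ on the whole block, and so it commutes with $D$.

\end{document}
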